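\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand\bfC{\mathbf C}
\newcommand\bfP{\mathbf P}
\newcommand\bfR{\mathbf R}
\newcommand\bfZ{\mathbf Z}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cQ{\mathcal Q}
\newcommand\cV{\mathcal V}
\newcommand\cZ{\mathcal Z}
\newcommand\Ga{\Gamma}
\newcommand\De{\Delta}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Alexander module of cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

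\begin{abstract}
We bound the torsion of the integral Alexander module of an irreducible plane
curve with nodes and cusps, uniformly in the degree $d$, when the number of cusps
is at most $cd^2$ for a fixed $c<5/18$. With fewer than $13d^2/51$ cusps,
the exponent of the torsion is $1,2,3,4,6$ or $7$. In particular, the exponent is bounded by
an absolute constant in all families of non-negative virtual dimension.
In the same range $c<5/18$, a curve with non-trivial Alexander polynomial is of torus type
up to a denominator of degree $O(d)$. Both results follow from an inequality of
Bogomolov type for flat elliptic bundles on the $6$-fold cyclic covering.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, a {\em cuspidal curve} is an irreducible curve
$C=\{f=0\}\subset\bfP^2$ whose singularities are nodes and ordinary cusps.
We write $d$, $\delta$ and $\kappa$ for its degree, its number of nodes and its number of cusps.
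Put $\pi=\pi_1(\bfP^2-C)$. The {\em Alexander module} $A=\pi'/\pi''$
determines the maximal metabelian quotient of $\pi$. Over the ring
$R=\bfZ[t]/(t^2-t+1)$ of Eisenstein integers, it has the form
\[
A\cong R^q\oplus\Theta,\qquad \Theta\ \text{finite},
\]
and the Alexander polynomial is $\De(t)=(t^2-t+1)^q$.

Oka \cite{OkaSextics} determined the Alexander polynomials of sextics with simple
singularities and related them to torus decompositions. His conjecture that an
irreducible sextic with $\De(t)\ne1$ is of torus type was proved by Degtyarev
\cite{DegOka}. In any degree, $q$ is the superabundance of a linear system
through the cusps \cite{Libgober}, and upper bounds linear in $d$ are given in \cite{CL,Kl1}.
Cogolludo-Agust\'{\i}n and Libgober \cite{CL} showed that $q>0$ if and only if there is a
{\em quasi-toric relation}
\begin{equation}\label{qt}
h_3^2=h_2^3+h_1^6f
\end{equation}
with non-zero homogeneous polynomials $h_i$. These relations give the points of the Mordell--Weil group of
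$y^2=x^3+f$, and torus decompositions are the case $h_1=1$. See also \cite{Kl2}.

Two questions are not answered by the superabundance:
\begin{enumerate}
\item[(a)] Which torsion $\Theta$ can occur?
\item[(b)] How large must the denominator $h_1$ be?
\end{enumerate}
For (a), Degtyarev determined the dihedral quotients for sextics with simple singularities \cite{DegOka} and
obtained strong restrictions on the torsion for trigonal curves \cite{DegTri}.
He used $K3$ surfaces and the modular group respectively, and these tools are not
available for a general plane curve. We know of no earlier bound for the torsion of cuspidal curves
which is independent of $d$, beyond criteria which force $A=0$, such as Nori's \cite{Nori}.
Nor do we know an earlier bound in (b) which is linear in $d$.

We treat both questions in all degrees, under the assumption
\[
\eps:=1-\frac{18\kappa}{5d^2}>0 .
\]
Let $e$ be the exponent of $\Theta$. We prove that
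\[
\frac{e}{1+\log e}\le\frac1\eps,
\qquad\text{and}\qquad
e\in\{1,2,3,4,6,7\}\quad\text{if }\ \kappa<\frac{13}{51}d^2 .
\]
Consequently $e$ is bounded by an absolute constant for all cuspidal curves
whose virtual dimension $d(d+3)/2-\delta-2\kappa$ is non-negative.
If $\kappa<5d^2/24$, the module $A$ is one of
\[
0,\quad R,\quad R/(2),\quad R/(\sqrt{-3}).
\]
As for (b), the Mordell--Weil group is generated by relations (\ref{qt}) with
\[
d+6\deg h_1\le 71\,\eps^{-5/2}\,d .
\]
The precise statements are Corollaries \ref{exponent}, \ref{list}, \ref{atlas}
and Theorem \ref{height}.

All of them are obtained by averaging one inequality, Theorem \ref{main},
which holds with no restriction on $\kappa$. An $R$-linear map $A\to\bfC/R$ defines a
flat elliptic bundle on the $6$-fold cyclic covering of the plane. If this bundle has no multisection of small degree
and small height, a certain vector bundle of theta functions is almost semistable. On
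the other hand, it is unstable along the elliptic curve over each cusp, by an amount
which we compute. We compare the two facts by counting sections, in the manner of
Bogomolov \cite{Bogomolov}.

The assumption $\eps>0$ does not cover all cuspidal curves. Langer's
upper bound for $\kappa/d^2$ is $(125+\sqrt{73})/432\approx0.309$ \cite{Langer},
and Hirano's curves \cite{Hirano} exceed $5/18\approx0.278$. We leave the range
$\kappa\ge5d^2/18$ open.

\section{Alexander module of a cuspidal curve}
Let $\mu\in\pi$ be a meridian. Then $\pi/\pi'\cong\bfZ/d$, the abelian group $A$ is
finitely generated, and $t$ acts on it as conjugation by $\mu$. Since $\mu$
normally generates $\pi$, the endomorphism $t-1$ of $A$ is surjective, hence bijective.

By Oka \cite{Two}, the pull-back of $C$ by
$(x,y)\mapsto(x^6,y^6)$, in generic affine coordinates, has the same affine fundamental group as $C$,
with corresponding meridians. The affine and projective groups have the same commutator subgroup.
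Thus the pull-back is a cuspidal curve of degree $6d$ with $36\kappa$
cusps and with the same module $A$. As $\kappa/d^2$ is unchanged,
{\em we may and do assume in all proofs that $6\mid d$}. This is automatic if $q>0$, because $t^d=1$ on $A$.

\subsection{The cyclic covering}
Let $X$ be the minimal resolution of the cyclic covering $w^6=f$. Over a node
it has a chain of rational curves. Over a cusp $P$ the covering is the cone
$w^6=x^3+y^2$. So the exceptional set is an elliptic curve $E_P$ with $E_P^2=-1$, and
it has a neighborhood $U_P$ which is a disk bundle $\rho:U_P\to E_P$ in a line bundle. Write
\[
\operatorname{div}(w)=B+\sum_PE_P .
\]
Here and below, $P$ runs over the cusps.
The effective divisor $B$ is connected, and $B\cap U_P$ is a reduced fiber $\rho^{-1}(o_P)$.
Let $\Ga\subset X$ be the preimage of a line transversal to $C$. It is
smooth, connected, disjoint from the $E_P$, and meets $B$ transversally in $d$ points. Since
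$\operatorname{div}(w)\sim\frac d6\Ga$, we have
\begin{equation}\label{numbers}
\Ga^2=6,\qquad B^2=\frac{d^2}6-\kappa .
\end{equation}
The next lemma is a form of the usual divisibility argument \cite{Libgober}.

\begin{Lemma}\label{homology}
We have $(t^2-t+1)A=0$ and $H_1(X,\bfZ)=A$. The map $H_1(B)\to A$ is zero, and
$\bigoplus_PH_1(E_P)\to A$ is surjective.
\end{Lemma}
{\em Proof.}
Suppose that $6\mid n\mid d$ and that $t^n=1$ on $A$. Let $X_n$ be the minimal resolution of
$w^n=f$ and let $Y\subset X_n$ be the preimage of $C$. The exceptional sets are chains of
rational curves, with an elliptic curve added at one end in the case of a cusp.
Every component of $Y$ is stable under the deck group.

The element $\mu^d\in A$ is $t$-invariant, so it is zero and $\pi/\pi''=A\rtimes\langle\mu\rangle$. Hence
$H_1(X_n-Y)=A\oplus\langle\mu^n\rangle$. The meridians of the components of $Y$
are $t$-invariant, so they lie in $\langle\mu^n\rangle$, and one of them is $\mu^n$.
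Thus $H_1(X_n)=A$.

As $X_n-Y$ is affine, $H_1(X_n,Y)=H^3(X_n-Y)=0$, so $H_1(Y)\to A$ is onto.
Now $H_1(Y)$ is the direct sum of the homology groups of the exceptional sets
over the cusps and that of the remaining part of $Y$. On the last summand $t$ acts trivially, so its image is zero.
Each of the other summands is a quotient of the homology of a cyclic covering of
$S^3$ branched along the trefoil, so it is killed by $t^2-t+1$.
Taking $n=d$ gives $(t^2-t+1)A=0$. Then we can take $n=6$. \qed

\medskip
Put $\zeta=e^{\pi i/3}$, identify $R$ with $\bfZ[\zeta]$, and put $E=\bfC/R$.
Replacing $t$ by $t^{-1}$ if necessary, we let $t$ be the deck transformation $w\mapsto\zeta w$.
Choose isomorphisms $(E_P,o_P)\cong(E,0)$. Then $t$ acts on each $E_P$ as $\zeta$.
We shall work with the compact group
\[
G=\Hom_R(A,E)\cong E^q\times\Theta .
\]
The restriction of $g\in G$ to $H_1(E_P)=R$ is multiplication by an element
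$\theta_P(g)\in E$. Each $\theta_P:G\to E$ is a continuous homomorphism.

\subsection{Holomorphic forms and quasi-toric relations}
By Lemma \ref{homology}, the period map $A\to\bfC$ of any holomorphic $1$-form on $X$ is $R$-linear.
Comparing dimensions, we get
\[
V:=H^0(X,\Omega^1)=\Hom_R(A,\bfC).
\]
Let $[v]\in G$ denote the class of $v\in V$. The identity component of $G$ is
$G^0=V/M$, where $M=\Hom_R(A,R)$. Define a Hermitian norm on $V$ by
\[
\|v\|^2=\frac i{\sqrt3}\int_\Ga v\wedge\bar v .
\]
The constant is chosen so that $\frac i{\sqrt3}\,du\wedge d\bar u$ has integral $1$ on $E$.
We recall the following from \cite{CL}; compare \cite{Kl2}.

\begin{Lemma}\label{MW}
The lattice $M$ is the Mordell--Weil group of $y^2=x^3+f$. A non-zero $s\in M$
corresponds to a relation {\rm(\ref{qt})} with $h_1,h_2$ coprime, and
$\|s\|^2=d+6\deg h_1$.
\end{Lemma}
{\em Proof.}
The elements $s\in M$ are the forms $\varphi^*du$, where $\varphi:X\to E$ is a morphism with
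$\varphi\circ t=\zeta\varphi$. Write $E$ as $y_0^2=x_0^3+1$. Such morphisms correspond to the rational points
$(w^2\varphi^*x_0,\,w^3\varphi^*y_0)=(h_2/h_1^2,\,h_3/h_1^3)$ of $y^2=x^3+f$.
By (\ref{qt}), $h_2$ is also prime to $f$. So for generic $\Ga$ the polar divisor of
$\varphi^*x_0$ on $\Ga$ is twice the divisor of $wh_1$. Hence
$\|s\|^2=\deg(\varphi|_\Ga)=d+6\deg h_1$. \qed

\section{Flat elliptic bundles}
\subsection{Bundles of theta functions}\label{theta}
Let $Y$ be a smooth projective variety and let $g:H_1(Y)\to E$ be a homomorphism
killed by an integer $k>0$. Let
\[
p:T=(\tilde Y\times E)/\pi_1(Y)\to Y,\qquad \gamma(y,u)=(\gamma y,u+g(\gamma)),
\]
be the associated flat bundle. It is projective. The form $du$ and the morphism
$ku:T\to E$ are globally defined. Let $F$ be the class of $\frac i{\sqrt3}du\wedge d\bar u$.
For $m$ divisible by $2k^2$, put
\[
L_m=(ku)^*\cO_E\bigl(\tfrac m{k^2}[0]\bigr),\qquad \cV_m=p_*L_m .
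\]
Then $c_1(L_m)=mF$, and $\cV_m$ is a flat bundle of rank $m$ with finite monodromy.

Let $B$ be an effective divisor on $Y$ and let $\sigma$ be a flat section of $T$ over a
neighborhood of $B$. Near each connected component of $B$, the bundle $\cV_m$ has a flat
basis $\{s_j\}_{j\in J}$ such that $s_j$ vanishes to order exactly $j$ along $\sigma$. Here $J$
is $\{0,\dots,m\}$ with one element removed. We define a vector bundle $\cF_m$ which is
$\cV_m$ outside $B$ and is
\[
\cF_m=\bigoplus_{j\in J}\cO\bigl((j-\tfrac m2)B\bigr)\,s_j\qquad\text{near }B .
\]
This construction commutes with restriction to a smooth curve transversal to $B$.
All limits $m\to\infty$ are taken along the factorials.

Assume now that $Y$ is a curve and that $B$ consists of $b$ distinct points. Let $S$ be the
blow-up of $T$ at the $b$ points of $\sigma(B)$. Let $e_1,\dots,e_b$ be the exceptional curves and
let $\Phi$ be the class of a fiber. Put
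\[
D=F-\sum_{i=1}^be_i+\frac b2\,\Phi,\qquad\text{so that}\quad D^2=0,\quad D\cdot\Phi=1 .
\]
Then $\cF_m$ is the direct image of the line bundle $L_m(-m\sum e_i+\frac m2p^*B)$, whose class is $mD$.

For any bundle $\cF$ of rank $r$ on a curve of genus $\gamma$, let $\mu_1,\dots,\mu_r$ be its
Harder--Narasimhan slopes, repeated according to the ranks. Write $x_+=\max(x,0)$. Then
\begin{equation}\label{h0}
\Bigl|h^0(\cF)-\sum_i(\mu_i)_+\Bigr|\le(\gamma+1)r .
\end{equation}
Indeed, the lower bound is Riemann--Roch for the part of positive slope. The upper bound holds
because a semistable bundle of slope $\mu\ge0$ has at most $\mu+1$ times its rank independent sections.
The next lemma is a simple case of Chen's theory of limits of Harder--Narasimhan polygons \cite{Chen}.

\begin{Lemma}\label{measure}
Let $\mu_1,\dots,\mu_m$ be the slopes of $\cF_m$. Then $|\mu_i|\le bm/2$, and the measures
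$\frac1m\sum\delta_{\mu_i/m}$ converge to a probability measure $\nu$ of mean $0$ such that
\[
2\int(x-s)_+\,d\nu(x)=\vol(D-s\Phi)\qquad(s\in\bfR).
\]
\end{Lemma}
{\em Proof.}
The bound follows from $\cV_m(-\frac m2B)\subset\cF_m\subset\cV_m(\frac m2B)$, as $\cV_m$ is
semistable of degree $0$. For rational $s$, apply (\ref{h0}) to the twist of $\cF_m$ by $-sm$ times a
point and divide by $m^2/2$. We see that every limit measure satisfies the displayed
formula, and the formula determines the measure. The mean is $0$ since $\deg\cF_m=O(m)$. \qed

\medskip
We measure the instability of the bundles $\cF_m$ by
\[
\var(Y):=\int x^2\,d\nu=\lim_{m\to\infty}\frac1{m^3}\sum_i\mu_i^2 .
\]

\begin{Lemma}\label{upper}
If $D+\tau\Phi$ is nef, then $\var(Y)\le\tau^2/3$.
\end{Lemma}
{\em Proof.}
We have $\vol(D+\tau\Phi)=2\tau=2\int(x+\tau)\,d\nu$. So $\nu$ is supported in $[-\tau,\infty)$.
Let $s_1$ be the maximum of its support. For $s<s_1$ the class $D-s\Phi$ is big. Let $P_s+N_s$ be
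its Zariski decomposition. The function $\vol(D-s\Phi)$ is then differentiable, with derivative
$-2P_s\cdot\Phi$ (see \cite{BKS,LM}). Therefore
\[
\nu\bigl((-\infty,s]\bigr)=1-P_s\cdot\Phi=N_s\cdot\Phi .
\]
This is a convex function of $s<s_1$, because the coefficients of $N_s$ are convex and $\Phi$ is nef.
Hence the quantile function $x(y)$, $0<y<1$, of $\nu$ is concave.

The function $h=x+\tau$ is thus non-negative, non-decreasing and concave, with integral $\tau$.
The difference $h-2\tau y$ has integral $0$; it is first non-negative and then non-positive.
As $h+2\tau y$ is non-decreasing, we get $\int(h^2-4\tau^2y^2)\,dy\le0$. So
$\var(Y)=\int h^2dy-\tau^2\le\tau^2/3$. \qed

\subsection{Local data at a cusp}
Let $\beta$ be the function on $\bfR/\bfZ$ given by $\beta(x)=x^2(1-x)^2$ for $0\le x\le1$.
Define $\psi:E\to\bfR$ by
\[
\psi(\xi+\eta\zeta)=\beta(\xi)+\beta(\eta)+\beta(\xi+\eta)\qquad(\xi,\eta\in\bfR).
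\]
The lattice $R$ tiles $\bfC$ by equilateral triangles of side $1$. If $x_1,x_2,x_3$ are the barycentric coordinates of
$\theta$ in a triangle containing it, then $\psi(\theta)=\sum\beta(x_i)$.

\begin{Proposition}\label{local}
Let $Y=E$ and $B=\{0\}$, and let $g$ be multiplication by a torsion point $\theta\in E$. Then
\[
\var(Y)\ge\frac1{12}-\frac12\,\psi(\theta).
\]
\end{Proposition}
{\em Proof.}
Lift $\theta$ to $\bfC$. Let $a_1,a_2,a_3$ be the vertices of a triangle containing it and
let $x_i$ be the barycentric coordinates. Put
\[
\sigma_2=x_1x_2+x_2x_3+x_3x_1,\qquad \sigma_3=x_1x_2x_3,\qquad s_0=\tfrac12-\sigma_2 .
\]
Then $|\theta-a_1|^2=x_2^2+x_2x_3+x_3^2=s_0+\frac12-x_1$, and similarly for $a_2,a_3$.

Let $z$ be the coordinate on the universal covering of $Y$. After a translation in the fibers,
the blown-up point is $(z,u)=(0,0)$. The equations $u=(\theta-a_i)z$ define three sections of $T$ through
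this point. They have self-intersection $0$ and mutual intersection numbers $|a_i-a_j|^2=1$.
So their strict transforms $Z_1,Z_2,Z_3$ are disjoint $(-1)$-curves, and
\[
(D-s\Phi)\cdot Z_i=|\theta-a_i|^2-\tfrac12-s=s_0-x_i-s .
\]
For $s<s_0$ put $y_i=(s-s_0+x_i)_+$. The class $D-s\Phi-\sum y_iZ_i$ has degree
$1-\sum y_i>0$ on $\Phi$. By Riemann--Roch its volume is at least its square. Thus
\[
\vol(D-s\Phi)\ge-2s+\sum y_i^2 .
\]

Let $\nu_0$ be the sum of the Lebesgue measures on the three intervals $[s_0-x_i,s_0]$.
It is a probability measure with mean $s_0-\frac12\sum x_i^2=0$, and the right side above equals
$2\int(x-s)_+d\nu_0$. Hence $\int(x-s)_+d\nu\ge\int(x-s)_+d\nu_0$ for $s<s_0$, and trivially for $s\ge s_0$.
Both measures have mean $0$, so integrating over $s$ gives
\[
\int x^2d\nu\ \ge\ \int x^2d\nu_0=\tfrac13\sum x_i^3-s_0^2=\tfrac1{12}+\sigma_3-\sigma_2^2 .
\]
Finally $x_1(1-x_1)=\sigma_2-x_2x_3$, and similarly for $x_2,x_3$. This gives $\psi(\theta)=2(\sigma_2^2-\sigma_3)$. \qed

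\begin{Lemma}\label{mean}
The mean value of $\psi$ on a closed subgroup of $E$ is at most $1/10$. If the subgroup is killed by $e$, it
is at most $(1-e^{-4})/10$.
\end{Lemma}
{\em Proof.}
The maps $\xi$, $\eta$ and $\xi+\eta$ are homomorphisms $E\to\bfR/\bfZ$. On $[0,1]$, $\beta-\frac1{30}$ is the fourth
Bernoulli polynomial. So $\beta$ has mean $1/30$ on $\bfR/\bfZ$, and mean $(1-n^{-4})/30$ on the subgroup of order $n$. \qed

\section{The global inequality}
We return to the surface $X$. For $g\in G$, define
\[
\tau(g)=\sup\Bigl(\frac d{2n}-\frac{\|v\|^2}{n^2}\Bigr)_+ ,
\]
where the supremum is over all integers $n\ge1$ and all $v\in V$ with $[v]=ng$.

\begin{Theorem}\label{main}
Let $C$ be a cuspidal curve of degree $d$ divisible by $6$. For every $g\in G$,
\[
36\sum_{P}\psi\bigl(\theta_P(g)\bigr)\ \ge\ d^2-4\tau(g)^2 .
\]
\end{Theorem}

For fixed $n$, the supremum over $v$ (taken to be $0$ if there is no $v$) is a continuous function of $g$ bounded by $d/2n$. So $\tau$ is continuous.
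As the torsion points are dense in $G$, we may assume that $g$ has finite order.

Let $T\to X$ be the flat bundle defined by $g$. By Lemma \ref{homology}, it has a flat section
$\sigma$ over a neighborhood of $B$. Thus \S\ref{theta} gives bundles $\cF_m$ on $X$. By restriction it also gives
a surface $S_\Ga$ with a class $D$ for each curve $\Ga$, and numbers $\var(\Ga)$ and $\var(E_P)$.

\begin{Lemma}\label{nef}
There is a line transversal to $C$ such that $D+\tau(g)\Phi$ is nef on $S_\Ga$.
\end{Lemma}
{\em Proof.}
Suppose not. Consider the transversal lines through a generic point of the plane. The surfaces $S_\Ga$ form a smooth
projective family whose total space is birational to $T$. Every member contains an irreducible curve on which
$D+\tau(g)\Phi$ is negative. These curves dominate $\Ga$, since $D$ has degree $0$ or $1$ on each component of a fiber.
The relative Hilbert scheme has countably many components, so a one-parameter family of such curves sweeps out an irreducible surface
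$\cZ\subset T$ which dominates $X$. Let $n$ be its degree over $X$.

For general $\Ga$, the surface $\cZ$ gives a reduced curve $Z\subset S_\Ga$, all of whose components dominate $\Ga$, with
\begin{equation}\label{negative}
Z\cdot\Phi=n,\qquad D\cdot Z<-n\,\tau(g).
\end{equation}
Let $Z_0\subset T|_\Ga$ be its image. Let $m_1,\dots,m_d$ be the multiplicities of $Z_0$ at the blown-up points. We have $m_i\le n$.

Let $u_1,\dots,u_n$ be the points of $\cZ$ over a general point of $X$. Their sum is a multivalued map to $E$ with
monodromy $ng$. A multiple of it is a rational map from $X$ to $E$, hence a morphism. Therefore
$v=d(u_1+\dots+u_n)$ belongs to $V$, and $[v]=ng$.

On $T|_\Ga$, let $F_v$ be the class of $\frac i{\sqrt3}\,\omega\wedge\bar\omega$, where $\omega=du-v/n$.
It is a real $(1,1)$-class with $F_v^2=0$ and $F_v\cdot\Phi=1$. The trace of $du$ from $Z_0$ to $\Ga$ is $v$, so
$F_v\cdot Z_0=F\cdot Z_0-\|v\|^2/n$. The Hodge index theorem, applied to the plane spanned by $F_v$ and $\Phi$, gives
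\[
Z_0^2\le2(\Phi\cdot Z_0)(F_v\cdot Z_0)=2n\,F\cdot Z_0-2\|v\|^2 .
\]
The canonical class of $T|_\Ga$ is the pull-back of $K_\Ga$. So the adjunction formula, together with the
Hurwitz formula for the normalization of $Z_0$, gives
\[
Z_0^2\ge\sum m_i(m_i-1).
\]
Combining the two inequalities, we obtain
\begin{align*}
D\cdot Z=F\cdot Z_0-\sum m_i+\frac{nd}2
&\ge\frac{\|v\|^2}n+\frac1{2n}\sum_{i=1}^d\bigl((n-m_i)^2-m_i\bigr)\\
&\ge\frac{\|v\|^2}n-\frac d2\ \ge\ -n\,\tau(g).
\end{align*}
This contradicts (\ref{negative}). \qed

\medskip
{\em Proof of Theorem \ref{main}.}
Fix $\Ga$ as in Lemma \ref{nef}. The error terms below may depend on everything except $m$.

The quotient $\cV_m(\frac m2B)/\cF_m$ is the direct sum of the sheaves
$\cO(\frac m2B)/\cO((j-\frac m2)B)$, $j\in J$. The rational Chern classes of $\cV_m$ vanish. Hence
\begin{equation}\label{chiF}
\chi(\cF_m)=\sum_{j\in J}\chi\bigl(\cO_X((j-\tfrac m2)B)\bigr)=\frac{m^3}{24}B^2+O(m^2).
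\end{equation}

We now modify $\cF_m$ along each $E_P$. On $U_P$, the flat bundle, the section $\sigma$ and the divisor $B$ are
pulled back from $E_P$. So $\cF_m|_{U_P}=\rho^*(\cF_m|_{E_P})$. Let
$\cF^1\subset\cF^2\subset\cdots$ be the Harder--Narasimhan filtration of $\cF_m|_{E_P}$. Let $\cQ_j$ be its
quotients, with ranks $r_j$ and slopes $\lambda_1>\lambda_2>\cdots$, and put $a_j=\lfloor\lambda_j\rfloor$.
Define $\cG_m$ to be $\cF_m$ outside the curves $E_P$, and
\[
\cG_m|_{U_P}=\sum_j\rho^*\cF^j\otimes\cO(a_jE_P).
\]
Splitting the filtration locally, we see that $\cG_m$ is locally free. It is algebraic by GAGA.

For large $a$, both $\cG_m$ and $\cF_m$ are contained in $\cF_m(aE_P)$ on $U_P$. The two quotients are filtered with graded pieces
$\cQ_j\otimes\cO_{E_P}(iE_P)$, where $a_j<i\le a$ and $0<i\le a$ respectively. Such a piece has Euler characteristic $r_j(\lambda_j-i)$.
So the cusp $P$ contributes
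\[
\sum_jr_j\Bigl(a_j\lambda_j-\frac{a_j(a_j+1)}2\Bigr)=\frac12\sum_jr_j\lambda_j^2+O(m^2)
\]
to $\chi(\cG_m)-\chi(\cF_m)$. By (\ref{numbers}), (\ref{chiF}) and Proposition \ref{local},
\begin{equation}\label{lower}
\lim\frac{\chi(\cG_m)}{m^3}=\frac{B^2}{24}+\frac12\sum_P\var(E_P)
\ \ge\ \frac{d^2}{144}-\frac14\sum_P\psi\bigl(\theta_P(g)\bigr).
\end{equation}

Next we bound $\chi(\cG_m)$ from above. Let $\mu_1,\dots,\mu_m$ be the slopes of $\cG_m|_\Ga=\cF_m|_\Ga$.
Filter the sections of $\cG_m$ by their order of vanishing along $\Ga$. Using $\Ga^2=6$ and (\ref{h0}), we get
\[
h^0(\cG_m)\le\sum_{l\ge0}h^0\bigl(\cG_m(-l\Ga)|_\Ga\bigr)=\frac1{12}\sum_i(\mu_i)_+^2+O(m^2),
\]
because only $O(m)$ terms are non-zero. In the same way,
\[
h^2(\cG_m)=h^0(\cG_m^\vee\otimes K_X)\le\frac1{12}\sum_i(-\mu_i)_+^2+O(m^2).
\]
Lemmas \ref{upper} and \ref{nef} now give
\[
\lim\frac{\chi(\cG_m)}{m^3}\le\frac{\var(\Ga)}{12}\le\frac{\tau(g)^2}{36}.
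\]
Comparing this with (\ref{lower}) proves the theorem. \qed

\begin{Remark}
Sums of quartic expressions over special fibers also appear in the intersection theory and the anomaly equations of
genus one fibered Calabi--Yau threefolds; see \cite{PS} and its references.
\end{Remark}

\section{Torsion of the Alexander module}
For a finite abelian group $H$, put
\[
S(H)=\frac1{|H|}\sum_{g\in H}\frac1{\ord(g)^2}.
\]
It is multiplicative for direct sums of groups of coprime orders.

\begin{Theorem}\label{torsion}
Let $C$ be a cuspidal curve of any degree $d$. If $A$ contains a finite subgroup $H$ of exponent $e>1$, then
\[
\kappa\ \ge\ \frac5{18}\cdot\frac{1-S(H)}{1-e^{-4}}\;d^2 .
\]
\end{Theorem}
{\em Proof.}
Since $G\cong G^0\times\Theta$, we can embed $H$ in $G$ with $H\cap G^0=0$. For $g\in H$, the element $ng$ lies in $G^0$
only if $\ord(g)\mid n$. Thus $\tau(g)\le d/(2\ord(g))$. Take the mean of Theorem \ref{main} over $H$ and apply
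Lemma \ref{mean} to each subgroup $\theta_P(H)$. We get
$\frac{36}{10}(1-e^{-4})\kappa\ge(1-S(H))d^2$. \qed

\begin{Corollary}\label{exponent}
If $\eps=1-18\kappa/(5d^2)$ is positive, the exponent $e$ of $\Theta$ satisfies $e/(1+\log e)\le1/\eps$.
\end{Corollary}
{\em Proof.}
For $e>1$, take $H=\bfZ/e$. Then $\eps\le S(H)\le\frac1e\sum_{n\mid e}\frac1n\le(1+\log e)/e$. \qed

\begin{Corollary}\label{list}
{\rm (1)} If $\kappa<13d^2/51$, the exponent of $\Theta$ is $1,2,3,4,6$ or $7$.

{\rm (2)} The exponent of $\Theta$ is bounded by an absolute constant for all cuspidal curves with
$\delta+2\kappa\le d(d+3)/2$. For such curves of degree $d\ge154$, it belongs to the list in {\rm(1)}.
\end{Corollary}
{\em Proof.}
(1) If a prime $\ell\ge13$ divides the exponent, Theorem \ref{torsion} with $H=\bfZ/\ell$ gives
\[
\frac\kappa{d^2}\ge\frac5{18}\cdot\frac{\ell(\ell-1)}{\ell^2+1}\ge\frac{13}{51}.
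\]
Any other exponent outside the list is divisible by one of the numbers in the first row of the table below.
Then $\Theta$ contains the corresponding module $R/(a)$, where $\varpi$ is one of the two primes of $R$ over $7$.
\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|cccccccc}
 &5&8&9&11&12&14&21&49\\ \hline
a&5&8&3\sqrt{-3}&11&4\sqrt{-3}&2\varpi&\sqrt{-3}\,\varpi&\varpi^2\\
S(R/(a))&\frac{49}{625}&\frac{13}{256}&\frac{19}{243}&\frac{241}{14641}&\frac{55}{864}&\frac{55}{784}&\frac{605}{9261}&\frac{391}{16807}
\end{array}
\]
All these values are less than $2/25$. So $\kappa/d^2>23/90>13/51$.

(2) For $d\ge154$ we have $\kappa\le d(d+3)/4<13d^2/51$. The curves of smaller degree form finitely
many equisingular families, and $A$ is constant in each of them. \qed

\begin{Corollary}\label{atlas}
{\rm (1)} For each $c<2/9$, only finitely many modules occur as Alexander modules of cuspidal curves with $\kappa\le cd^2$.

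{\rm (2)} If $\kappa<5d^2/24$, then $A$ is $0$, $R$, $R/(2)$ or $R/(\sqrt{-3})$.
\end{Corollary}
{\em Proof.}
Let $(a,\ell)$ be $(2,2)$ or $(\sqrt{-3},3)$, and let $r(a)$ be the dimension of $A/aA$ over the field $R/(a)$.
The subgroup $G[a]$ killed by $a$ has $|a|^{2r(a)}$ elements. We claim that $\tau(g)\le d/2\ell$ for $0\ne g\in G[a]$.
Only the terms with $n<\ell$ need to be checked. For these, $[v]=ng$ implies $0\ne av\in M$. So
$\|v\|^2\ge d/|a|^2$ by Lemma \ref{MW}, and the claim follows.
Taking the mean of Theorem \ref{main} over $G[a]$, where $\tau(0)=d/2$, we obtain
\begin{equation}\label{ranks}
\kappa\ge\tfrac29\bigl(1-4^{-r(2)}\bigr)d^2,\qquad
\kappa\ge\tfrac14\bigl(1-3^{-r(\sqrt{-3})}\bigr)d^2 .
\end{equation}

For $H=R/(4)$, $R/(3)$, $R/(2\sqrt{-3})$ and $R/(\varpi)$, the number $S(H)$ is $\frac5{32}$, $\frac{17}{81}$, $\frac{77}{432}$ and $\frac{55}{343}$.
In each case Theorem \ref{torsion} gives $\kappa\ge2d^2/9$. With Corollary \ref{list}, this shows that $\Theta$ is killed by $2$ or by $\sqrt{-3}$
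when $\kappa<2d^2/9$. In (1), the inequalities (\ref{ranks}) bound $r(2)$ and $r(\sqrt{-3})$. In (2), they show that both are at most $1$. \qed

\begin{Remark}
Equality occurs in Theorem \ref{main} in every degree divisible by $6$. A generic curve $f=h_3^2-h_2^3$ has $d^2/6$ cusps.
For $0\ne g\in G[\sqrt{-3}]$ we have $\psi(\theta_P(g))\le4/27$ and $\tau(g)\le d/6$. So both sides are equal to $8d^2/9$.
We do not claim that all the exponents in Corollary \ref{list}, or all the modules in Corollary \ref{atlas}, are realized.
\end{Remark}

\section{Quasi-toric relations of bounded degree}
We use the following theorem of Macbeath \cite{Macbeath}. If $K_1,K_2$ are non-empty compact subsets of a real torus of
total Haar measure $1$, then $|K_1+K_2|\ge\min(1,|K_1|+|K_2|)$.

\begin{Theorem}\label{height}
Let $C=\{f=0\}$ be a cuspidal curve with $\De(t)\ne1$.

{\rm (A)} If $\eps=1-18\kappa/(5d^2)$ is positive, the Mordell--Weil group of $y^2=x^3+f$ is generated by relations
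$h_3^2=h_2^3+h_1^6f$ with
\[
d+6\deg h_1\le71\,\eps^{-5/2}\,d .
\]

{\rm (B)} If $\De(t)=t^2-t+1$ and $\kappa\le d^2/4$, there is such a relation with $\deg h_1<3d$.
\end{Theorem}
{\em Proof.}
Integrate Theorem \ref{main} over $G^0$. By Lemma \ref{mean},
\begin{equation}\label{average}
\int_{G^0}\frac{4\tau(g)^2}{d^2}\,dg\ \ge\ \eps .
\end{equation}

(A) Put $N=\lfloor\sqrt{2/\eps}\rfloor$ and $K=\{[v]\,;\ \|v\|^2\le Nd/2\}\subset G^0$. The definition of $\tau$ gives
\[
\frac{4\tau(g)^2}{d^2}\le\frac1{(N+1)^2}+\sum_{n\le N,\ ng\in K}\frac1{n^2}.
\]
Multiplication by $n$ preserves the Haar measure. So (\ref{average}) gives $\eps\le\eps/2+2|K|$, that is, $|K|\ge\eps/4$.
Put $j=\lceil4/\eps\rceil\le5/\eps$. By Macbeath's theorem, the sum of $j$ copies of $K$ is a compact set of full measure, so it is $G^0$.

Hence the closed balls of radius $r=j\sqrt{Nd/2}$ centered at the points of $M$ cover $V$. As $V$ is connected,
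$M$ is generated by its vectors of length at most $2r$. We have
\[
4r^2=2j^2Nd\le50\sqrt2\,\eps^{-5/2}d,
\]
and the assertion follows from Lemma \ref{MW}.

(B) Here $M=Rs$ and $\eps\ge1/10$. Put $h=\|s\|^2$. For $g=[xs]$ with $x\in E$, let $y_n$ be the square of the distance from $nx$ to $0$. Then
\[
\frac{4\tau(g)^2}{d^2}\le\frac1{64}+\sum_{n=1}^7\Bigl(\frac1n-\frac{2hy_n}{n^2d}\Bigr)_+^2 .
\]
The set where $y_n\le y$ has measure at most $2\pi y/\sqrt3$. So the integral of the $n$-th term is at most
\[
\frac{2\pi}{\sqrt3}\int_0^\infty\Bigl(\frac1n-\frac{2hy}{n^2d}\Bigr)_+^2dy=\frac{\pi d}{3\sqrt3\,nh}.
\]
By (\ref{average}),
\[
\frac1{10}-\frac1{64}\le\frac\pi{3\sqrt3}\cdot\frac{363}{140}\cdot\frac dh .
\]
Thus $h<19d$, and $\deg h_1<3d$ by Lemma \ref{MW}. \qed

\medskip
The constant $5/18$ comes from the mean value of $\psi$, and we know no example
suggesting that the conclusions fail above it.

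\begin{Conjecture}
There is a constant $c$ such that, for every cuspidal curve, the exponent of $\Theta$ is at most $c$ and,
if $\De(t)\ne1$, the Mordell--Weil group is generated by relations with $\deg h_1\le cd$.
\end{Conjecture}

\begin{thebibliography}{99}
\bibitem{BKS} T.~Bauer, A.~K\"uronya and T.~Szemberg.
Zariski chambers, volumes, and stable base loci.
{\em J. Reine Angew. Math.}, 576:209--233, 2004.

\bibitem{Bogomolov} F.~A. Bogomolov.
Holomorphic tensors and vector bundles on projective varieties.
{\em Math. USSR Izv.}, 13:499--555, 1979.

\bibitem{Chen} H.~Chen.
Convergence des polygones de Harder--Narasimhan.
{\em M\'em. Soc. Math. France}, 120, 2010.

\bibitem{CL} J.~I. Cogolludo-Agust\'{\i}n and A.~Libgober.
Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves.
{\em J. Reine Angew. Math.}, 697:15--55, 2014.

\bibitem{DegOka} A.~Degtyarev.
Oka's conjecture on irreducible plane sextics.
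{\em J. London Math. Soc.}, 78:329--351, 2008. Part II: {\em J. Knot Theory Ramifications}, 18:1065--1080, 2009.

\bibitem{DegTri} A.~Degtyarev.
The Alexander module of a trigonal curve. {\em arXiv:1008.2550}.

\bibitem{Hirano} A.~Hirano.
Construction of plane curves with cusps.
{\em Saitama Math. J.}, 10:21--24, 1992.

\bibitem{Kl1} R.~Kloosterman.
Cuspidal plane curves, syzygies and a bound on the MW-rank. {\em arXiv:1107.2043}.

\bibitem{Kl2} R.~Kloosterman.
Mordell--Weil lattices and toric decompositions of plane curves. {\em arXiv:1508.04300}.

\bibitem{Langer} A.~Langer.
Logarithmic orbifold Euler numbers of surfaces with applications.
{\em Proc. London Math. Soc.}, 86:358--396, 2003.

\bibitem{LM} R.~Lazarsfeld and M.~Musta\c t\u a.
Convex bodies associated to linear series.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:783--835, 2009.

\bibitem{Libgober} A.~Libgober.
Alexander invariants of plane algebraic curves.
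In {\em Singularities, Part 2 (Arcata, Calif., 1981)}, pages 135--143. Amer. Math. Soc., 1983.

\bibitem{Macbeath} A.~M. Macbeath.
On measure of sum sets. II. The sum-theorem for the torus.
{\em Proc. Cambridge Philos. Soc.}, 49:40--43, 1953.

\bibitem{Nori} M.~V. Nori.
Zariski's conjecture and related problems.
{\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 16:305--344, 1983.

\bibitem{Two} M.~Oka.
Two transforms of plane curves and their fundamental groups.
{\em J. Math. Sci. Univ. Tokyo}, 3:399--443, 1996.

\bibitem{OkaSextics} M.~Oka.
Alexander polynomial of sextics.
{\em J. Knot Theory Ramifications}, 12:619--636, 2003.

\bibitem{PS} B.~Pioline and T.~Schimannek.
Revisiting the quantum geometry of torus-fibered Calabi--Yau threefolds. {\em arXiv:2510.23722}.
\end{thebibliography}
\end{document}
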